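\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A necessary and sufficient condition on the noise for
well-posedness of semilinear dissipative stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

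\begin{document}
\maketitle

\begin{abstract}
We determine all additive Wiener noises $B\,dW$ for which a semilinear
evolution equation, with an increasing drift growing like a power $p>1$,
has a mild solution. A solution exists if and only if $B=B_1+B_2$, where
the stochastic convolution of $B_1$ is $p$-integrable and $B_2$ is
$\gamma$-Radonifying with values in $L_{2p/(p+1)}$. The linear part may
generate any analytic sub-Markovian semigroup that is contractive on
$L_1$, and the drift may be discontinuous. We also characterize every
higher degree of integrability of the solution, with two-sided moment
estimates, and give a solvability criterion for arbitrary Gaussian
forcing. The proofs use comparison with a linear equation having a
deterministic potential, and a forward-backward decomposition.
\end{abstract}

\section{Introduction}
We ask for which noise coefficients $B$ the equation
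\begin{equation}\label{eq:0}
du(t)+Au(t)\,dt+f(u(t))\,dt=\eta u(t)\,dt+B\,dW(t),\qquad u(0)=u_0,
\end{equation}
has a solution such that $u$ and $f(u)$ are integrable functions. Here
$-A$ generates an analytic sub-Markovian semigroup $S$ on a finite
measure space $D$, $\eta\ge0$, $f:\R\to\R$ is increasing and grows like
$\abs{x}^{p-1}x$ with $p>1$, and $W$ is a cylindrical Wiener process on
a Hilbert space $H$. The noise $BW$ may be distribution-valued, and no
homogeneity in space is assumed.

Two methods are commonly used to solve \eqref{eq:0}. The first
subtracts the stochastic convolution $S\diamond B$ and treats the
remainder path by path, which requires $f(S\diamond B)$ to be
integrable. The second applies It\^o's formula to a power of the
$L_q$ norm, which requires $B\in\gamma(H,L_q)$ with $q\ge2$. In general
neither requirement implies the other. Our main result is that
\eqref{eq:0} has a solution if and only if
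\begin{equation}\label{eq:crit}
B=B_1+B_2,\qquad S\diamond B_1\in L_p(\Omega\times(0,T)\times D),\qquad
B_2\in\gamma\bigl(H,L_{2p/(p+1)}\bigr).
\end{equation}
The condition on $B_2$ is exactly the solvability condition for
\eqref{eq:0} with $A=0$. Thus every admissible noise is the sum of one
that is controlled by $A$ alone and one that is controlled by $f$
alone. More generally, the solution belongs to $L_r$, $r\ge p$, if and
only if \eqref{eq:crit} holds with the exponents $r$ and $2r/(p+1)$.

Our starting point is the work of Marinelli \cite{M18}, who used the
second method to prove well-posedness on $L_q$, $q\ge2$, for increasing
drifts of polynomial growth and multiplicative noise. For $q=2$ the
growth condition was removed by Marinelli and Scarpa \cite{MS}. With
the first method, Barbu \cite{Barbu} treated drifts of arbitrary growth
when $S\diamond B$ is continuous and $F(S\diamond B)$ is integrable,
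$F$ being a primitive of $f$. Further criteria in terms of
integrability or boundedness of $S\diamond B$ are given in
\cite{M23,M25}. For locally Lipschitz drifts and multiplicative noise
that is not of trace class, see \cite{Cerrai,KvN} and the recent local
theory in \cite{AGV}. These works provide sufficient conditions. We
are not aware of an earlier necessary and sufficient condition for
general covariances.

The criterion also explains the threshold $q=2$ in \cite{M18}. For a
given $p$, noise in $L_q$ is always admissible down to
$q=2p/(p+1)<2$. On the other hand, for the Laplacian in dimension
$n\ge2$ and any $q\in(1,2)$, there are a power nonlinearity and a
rank-one noise in $L_q$ for which no solution exists. For the
Laplacian we also find that the condition $S\diamond B\in L_p$ is
necessary precisely when $(n-2)p\le n$.

The deterministic model for our result is the theorem of Baras and
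Pierre \cite{BP} on the measures that can serve as right-hand sides of
semilinear equations with absorption. Our pathwise existence result,
Proposition~\ref{prop:det}, is a version of the $L_1$ theory of Brezis
and Strauss \cite{BS} and Gallou\"et and Morel \cite{GM}. It says that
\eqref{eq:0} is solvable when $S\diamond B$ is the sum of a function
in $L_p$ and the potential of a function in $L_1$. The problem is to
express this property of the paths in terms of the covariance.

This takes two steps. We first show that both summands can be chosen
Gaussian. Projecting on the first Wiener chaos does not achieve this,
because that projection is unbounded on $L_1(\Omega)$. Instead we
replace $f(u)$ by $\rho u$, with a deterministic potential $\rho$
obtained from an auxiliary nonlinear equation. This is a rigorous
relative of the method of equivalent linearization \cite{Caughey}. We
then obtain $B_2$ as the initial value of a backward equation, by an
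argument reminiscent of the forward-backward decomposition of Lyons
and Zheng \cite{LZ}. The sufficiency part allows random and
time-dependent coefficients. Necessity is proved for additive Gaussian
noise only.

Section~\ref{sec:prelim} contains the linear tools, and
Section~\ref{sec:main} the statements. The pathwise theory is developed
in Section~\ref{sec:det}. Sufficiency and necessity are proved in
Sections~\ref{sec:suff} and~\ref{sec:nec}, and the Laplacian is treated
in Section~\ref{sec:lap}.

\section{Preliminaries}\label{sec:prelim}
We fix $T>0$, a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions,
and a cylindrical Wiener process $W$ on $H\neq\{0\}$. All Hilbert spaces
are real and separable, and their norms are written $\abs{\cdot}$. Let
$D$ be a countably generated finite measure space and $Q:=(0,T)\times D$.
We write $L_s:=L_s(D)$ and $L_s(K):=L_s(D;K)$, and we use $\norm{\cdot}_s$
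for the $L_s$ norm over $D$ or $Q$, according to where the function is
defined. The space of $\gamma$-Radonifying operators $\gamma(H,L_s)$ is
identified with $L_s(H)$. By the Marcinkiewicz--Zygmund theorem, a
bounded operator on an $L_s$ space, $1\le s<\infty$, extends with the
same norm to Hilbert-valued functions, and we keep the same symbol for
the extension. Constants implicit in $\lesssim$ and $\eqsim$ may depend
on $T$, $D$, $A$, $f$, $\eta$ and the exponents, but not on the noise.

\subsection{The semigroup}
The following hypothesis is in force throughout.
\begin{itemize}
\item[(A)] $-A$ generates a $C_0$-semigroup $S$ of positive contractions
on $L_1$, which is contractive on $L_\infty$ and bounded analytic on $L_2$.
\end{itemize}
Every symmetric sub-Markovian semigroup satisfies (A). This includes
those generated by symmetric elliptic operators in divergence form with
measurable coefficients, and by their fractional powers. We set
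\[
S*h(t):=\int_0^tS(t-\tau)h(\tau)\,d\tau,\qquad \cM h:=A(S*h).
\]
Lamberton's maximal regularity theorem \cite{Lamb} states that, under (A),
\begin{equation}\label{eq:MR}
\cM\text{ is bounded on }L_s(Q)\text{ for every }s\in(1,\infty).
\end{equation}
The injective operator $(I+A)^{-1}$ turns mild solutions of linear
equations in $L_1$ into strong solutions. Identities obtained below by
differentiating mild solutions are justified by applying this operator
first. In the same way one sees that $h\mapsto S*h$ is injective on
$L_1(Q)$.

\subsection{Gaussian fields and stochastic convolutions}
Let $\cW$ be an isonormal Gaussian process on a Hilbert space $K$. To
$\kappa\in L_1(Q;K)$ we associate the Gaussian field
$\cW\kappa\in L_1(\Omega\times Q)$, $(t,x)\mapsto\cW(\kappa(t,x))$, and
we call $\kappa$ its \emph{kernel}. Bounded operators on $L_s(Q)$ commute
with $\cW$, and $\E\abs{\cW\kappa}^s=c_s\abs{\kappa}^s$. A standard
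Gaussian variable $\xi$ satisfies $\P(\abs{\xi}<\delta/2)\le\delta/2$,
hence
\begin{equation}\label{eq:anti}
\E\,1_{\Omega_0}\abs{\cW\kappa}\ge\frac{\delta^2}{4}\abs{\kappa}
\quad\text{a.e. in }Q,\qquad\text{whenever }\P(\Omega_0)\ge\delta.
\end{equation}

To include distribution-valued noise, we describe a coefficient by its
orbit. A \emph{generalized coefficient} $B$ is a family of elements of
$L_1(H)$, written $(S(t)B)_{t>0}$, such that
$S(t+\tau)B=S(\tau)(S(t)B)$. Elements of $L_1(H)$ are identified with
their orbits. Let $\cB_s$ be the space of generalized coefficients with
\[
\norm{B}_{\cB_s}:=
\norm[\bigg]{\Bigl(\int_0^T\abs{S(t)B}^2\,dt\Bigr)^{1/2}}_s<\infty.
\]
Replacing $T$ by $T/2$ gives an equivalent norm, because $S(T/2)$ is a
contraction on $L_s(L_2(0,T/2;H))$. Take now $K=L_2(0,T;H)$, let $\cW$
be the Wiener integral with respect to $W$, and define the bounded
operator $\Lambda:L_s(K)\to L_s(Q;K)$ by
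\[
(\Lambda k)(t,x)(\tau):=1_{\{\tau<t\}}\,k(t-\tau,x).
\]
For $B\in\cB_1$, the stochastic convolution
$S\diamond B(t)=\int_0^tS(t-\tau)B\,dW(\tau)$ is the Gaussian field with
kernel $\Lambda(S(\cdot)B)$. By the equivalence of norms just noted,
\begin{equation}\label{eq:iso}
\E\norm{S\diamond B}_s^s\eqsim\norm{B}_{\cB_s}^s.
\end{equation}
Thus $B\in\cB_1$ only says that the stochastic convolution is an
integrable function, which is needed to write \eqref{eq:0} in mild form
in $L_1$.

We also use predictable coefficients
$G\in L_s(\Omega\times D;L_2(0,T;H))$, $s>1$. The martingales
$M(t,x):=\int_0^t\langle G(\tau,x),dW(\tau)\rangle$ have a jointly
measurable version that is continuous in $t$, and
$M\in L_s(\Omega\times Q)$ by the Burkholder--Davis--Gundy inequality.
We define the stochastic convolution in its usual integrated-by-parts
form,
\begin{equation}\label{eq:ibp}
S\diamond G:=M-\cM M.
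\end{equation}
For a constant $G=B\in L_s(H)$ the kernel of this field is
$\Lambda B-\cM\Lambda B=\Lambda(S(\cdot)B)$. Hence
$L_s(H)\subset\cB_s$, and the two definitions agree.

\subsection{Estimates for linear equations}
The next two lemmas are classical in substance (see \cite{BS,Voigt}).
\begin{lemma}\label{lm:kato}
Let $v=S(\cdot)v_0+S*h$ with $v_0\in L_1$ and $h\in L_1(Q)$. Let
$j:\R\to\R_+$ be convex, Lipschitz and $C^1$ away from $0$, with
$j(0)=0$, and put $j'(0):=0$. Then, for all $t\le T$,
\[
\int_Dj(v(t))\le\int_Dj(v_0)+\int_0^t\!\!\int_Dj'(v)h.
\]
\end{lemma}
\begin{proof}
Suppose first that $j\in C^1$. Since $S(t)$ is positive and
$S(t)1\le1$, Jensen's inequality gives $j(S(t)w)\le S(t)j(w)$. By
convexity and $L_1$-contractivity, $\int_Dj'(w)(S(t)w-w)\le0$, so
$\int_Dj'(w)Aw\ge0$ for $w$ in the domain of $A$. Apply the chain rule to
the strong solution $(I+\eps A)^{-1}v$ and let $\eps\to0$, using that
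$j'$ is bounded and continuous. In general, replace $j'(a)$ by
$j'(a)\min(1,N\abs{a})$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lm:pot}
Let $0\le\rho\in L_1(Q)$ and $\rho_N:=\rho\wedge N$. For every
$h\in L_1(Q)$ there is a unique $v=:\Gamma_\rho h\in L_1(Q)$ such that
$\rho v\in L_1(Q)$ and $v+S*(\rho v)=S*h$. The linear operator
$\Gamma_\rho$ is positive, and
\[
\norm{\Gamma_\rho h}_1\le T\norm{h}_1,\qquad
\norm{\rho\Gamma_\rho h}_1\le\norm{h}_1.
\]
Moreover $\Gamma_{\rho_N}\to\Gamma_\rho$ and
$\rho_N\Gamma_{\rho_N}\to\rho\Gamma_\rho$ strongly on $L_1(Q)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lm:kato} with $j(a)=\abs{a}$ gives uniqueness and the two
bounds, and with $j(a)=a^-$ it gives positivity. For bounded $\rho$,
existence follows by Picard iteration. If $h\ge0$ is bounded, then
\[
\Gamma_{\rho_N}h-\Gamma_{\rho_{N+1}}h
=\Gamma_{\rho_N}\bigl((\rho_{N+1}-\rho_N)\Gamma_{\rho_{N+1}}h\bigr)\ge0,
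\]
so $\Gamma_{\rho_N}h$ decreases from the bounded function $S*h$. By
dominated convergence, $\Gamma_{\rho_N}h$ and $\rho_N\Gamma_{\rho_N}h$
converge in $L_1(Q)$, and the limit solves the equation. Linearity,
density and the two bounds give the general case.
\end{proof}

\section{Main results}\label{sec:main}
Throughout the rest of the paper,
\[
1<p\le r<\infty,\qquad m:=\frac rp\ge1,\qquad q:=\frac{2r}{p+1}>1,
\]
and $u_0\in L_{r-p+1}$ is deterministic. The principal case is $r=p$,
where $m=1$ and $u_0\in L_1$. The function $f$ is increasing, and is
identified with the maximal monotone graph obtained by filling its
jumps. We consider two conditions on it.
\begin{itemize}
\item[(F1)] $\abs{f(a)}\le C(1+\abs{a}^p)$ for all $a\in\R$.
\item[(F2)] $f(a)\sgn a\ge c\abs{a}^p-C$ for all $a\in\R$, with $c>0$.
\end{itemize}

\begin{defi}
A \emph{mild solution with forcing} $Z\in L_1(Q)$ is a function
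$u\in L_1(Q)$ for which there exists $g\in L_1(Q)$ such that $g\in f(u)$
a.e. and
\begin{equation}\label{eq:mild}
u+S*(g-\eta u)=S(\cdot)u_0+Z.
\end{equation}
A mild solution to \eqref{eq:0} is understood path by path, with
$Z=S\diamond B$.
\end{defi}
No moments or measurability in $\omega$ are required, so our
nonexistence statements also apply to more restrictive notions of mild
solution, such as the one in \cite{M18}. We shall see in
Section~\ref{sec:det} that solutions are always unique and measurable,
and that $u-Z$ is a continuous $L_1$-valued process, adapted if $Z$ is.
Under (F2) every mild solution belongs to $L_p(Q)$. The case $r=p$ of the
next theorem therefore characterizes solvability itself.

\begin{thm}\label{thm:main}
Assume \emph{(F1)} and \emph{(F2)}, and let $B\in\cB_1$. The following
are equivalent.
\begin{itemize}
\item[\emph{(a)}] With positive probability, \eqref{eq:0} has a mild
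solution in $L_r(Q)$.
\item[\emph{(b)}] Almost surely \eqref{eq:0} has a unique mild solution
$u$, and $\E\norm{u}_r^r<\infty$.
\item[\emph{(c)}] $B=B_1+B_2$ with $S\diamond B_1\in L_r(\Omega\times Q)$
and $B_2\in\gamma(H,L_q)$.
\end{itemize}
In this case, with constants that may also depend on $\norm{u_0}_{r-p+1}$,
\begin{equation}\label{eq:two}
1+\E\norm{u}_r^r\eqsim
1+\inf_{B=B_1+B_2}\bigl(\norm{B_1}_{\cB_r}^r+\norm{B_2}_q^q\bigr).
\end{equation}
\end{thm}

For $r=p+1$ one has $q=2$. Hence the solution has finite energy, that is
$F(u)\in L_1(Q)$, exactly when $B$ is the sum of a Hilbert--Schmidt
operator, as in \cite{M18,MS}, and a coefficient satisfying the
integrability condition of \cite{Barbu}. For $r=sp$ one obtains
$f(u)\in L_s(Q)$ from noise in $L_{2sp/(p+1)}$, whereas the result on
strict mild solutions in $L_s$ in \cite{M18} assumes noise in $L_{sp}$.

The sufficiency part needs neither (F2) nor Gaussian noise.
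\begin{thm}\label{thm:suff}
Assume \emph{(F1)}. Let $Z=Z_1+S\diamond G$, where
$Z_1\in L_r(\Omega\times Q)$ and $G$ is predictable, and suppose that
\[
R:=1+\norm{u_0}_{r-p+1}^{r-p+1}+\E\norm{Z_1}_r^r
+\E\int_D\Bigl(\int_0^T\abs{G}^{q\vee2}\,dt\Bigr)^{q/(q\vee2)}<\infty.
\]
Then almost surely there is a unique mild solution $u$ with forcing $Z$,
and $\E\norm{g}_1\lesssim R$. If $u'$ is the solution with initial datum
$u_0'$, then
\begin{equation}\label{eq:contr}
\sup_{t\le T}\norm{u(t)-u'(t)}_1\le e^{\eta T}\norm{u_0-u_0'}_1.
\end{equation}
If \emph{(F2)} holds as well, then $\E\norm{u}_r^r\lesssim R$.
\end{thm}

In particular, \eqref{eq:crit} is necessary and sufficient for
\eqref{eq:0} to be well posed for all increasing $f$ satisfying (F1).
The next result allows any covariance in time and space. It covers, for
instance, time-dependent deterministic coefficients and fractional noise.

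\begin{thm}\label{thm:gauss}
Assume \emph{(F1)} and \emph{(F2)}. Let $Z=\cW\kappa$ with
$\kappa\in L_1(Q;K)$, where $K$ is any Hilbert space. The following are
equivalent.
\begin{itemize}
\item[\emph{(a)}] With positive probability, \eqref{eq:mild} has a
solution in $L_r(Q)$.
\item[\emph{(b)}] Almost surely \eqref{eq:mild} has a unique solution
$u$, and $\E\norm{u}_r^r<\infty$.
\item[\emph{(c)}] $\kappa=V+S*U$ with $V\in L_r(Q;K)$ and $U\in L_m(Q;K)$.
\end{itemize}
\end{thm}

We finally specialize to the heat equation. Call $B\in\cB_1$
\emph{admissible} if \eqref{eq:0} has a mild solution almost surely.
\begin{cor}\label{cor:lap}
Let $D\subset\R^n$ be a smooth bounded domain and $-A$ the Dirichlet
Laplacian. Assume \emph{(F1)} and \emph{(F2)}.
\begin{itemize}
\item[\emph{(i)}] The admissible coefficients form the space
$W^{-1,p}(D;H)+L_{2p/(p+1)}(D;H)$.
\item[\emph{(ii)}] Admissibility is equivalent to
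$S\diamond B\in L_p(\Omega\times Q)$ if and only if $(n-2)p\le n$.
\item[\emph{(iii)}] Let $1<s<\infty$. Every $B\in\gamma(H,L_s)$ is
admissible if and only if
\[
\frac1s\le\max\Bigl\{\frac12+\frac1{2p},\ \frac1n+\frac1p\Bigr\}.
\]
Otherwise some $B\in\gamma(H,L_s)$ of rank one is not admissible.
\item[\emph{(iv)}] Let $f(a)=\abs{a}^{p-1}a$ and $B\in\cB_1$, and let
$u_\eps$ be the solution with the smooth coefficient $S(\eps)B$. If $B$
is admissible, then $u_\eps\to u$ in $L_p(\Omega\times Q)$ as $\eps\to0$.
Otherwise $\norm{u_\eps}_p\to\infty$ in probability.
\end{itemize}
\end{cor}
For the Allen--Cahn equation ($p=3$), integrability of
$\abs{S\diamond B}^3$ is thus necessary and sufficient in dimension
$n\le3$. In dimension $n\ge4$ the admissible class is the strictly larger
space $W^{-1,3}(D;H)+L_{3/2}(D;H)$.

\section{Pathwise solutions}\label{sec:det}
\subsection{Uniqueness and measurability}
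If $u$ and $u'$ are solutions with the same forcing, then
\[
u-u'=S(\cdot)(u_0-u_0')+S*\bigl(\eta(u-u')-(g-g')\bigr),
\]
and $(g-g')\sgn(u-u')\ge0$. Lemma~\ref{lm:kato} and Gronwall's inequality
give \eqref{eq:contr}. So $u$ is unique, and $g$ is unique by injectivity
of $S*$.

The set of triples $(Z,u,g)\in L_1(Q)^3$ satisfying \eqref{eq:mild} and
$g\in f(u)$ is closed, and its projection on the first component is
injective. By the Lusin--Souslin theorem \cite[\S15.A]{Kechris}, the set
of forcings for which a solution exists is Borel, and $(u,g)$ is a Borel
function of $Z$ on this set. By \eqref{eq:mild},
$u-Z\in C([0,T];L_1)$. The same argument on $(0,t)$ shows that
$(u-Z)(t)$ is a Borel function of the restriction of $Z$ to
$(0,t)\times D$.

\subsection{Existence}
\begin{prop}\label{prop:det}
Assume \emph{(F1)}, and let $Z=z+S*h$ with $z\in L_r(Q)$ and
$h\in L_m(Q)$. Then \eqref{eq:mild} has a solution, and
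\begin{equation}\label{eq:g1}
\norm{g}_1\lesssim1+\norm{u_0}_1+\norm{z}_p^p+\norm{h}_1.
\end{equation}
If \emph{(F2)} holds as well, then
\begin{equation}\label{eq:ur}
\norm{u}_r^r\lesssim1+\norm{u_0}_{r-p+1}^{r-p+1}+\norm{z}_r^r+\norm{h}_m^m.
\end{equation}
\end{prop}
\begin{proof}
\textsc{Step 1.} Fix a measurable selection $g_0\in f(z)$, which is
integrable by (F1). For each $(t,x)$, let $\beta_\lambda(t,x,\cdot)$ be
the Yosida approximation of the graph $a\mapsto f(a+z(t,x))-g_0(t,x)$.
It is increasing and $1/\lambda$-Lipschitz, it vanishes at $0$, and
$\abs{\beta_\lambda(a)}\lesssim1+\abs{z}^p+\abs{a}^p$. For $u_0\in L_1$
and $k\in L_1(Q)$, Picard iteration gives a solution
$v_\lambda\in C([0,T];L_1)$ of
\[
v_\lambda=S(\cdot)u_0+S*(k+\eta v_\lambda-b_\lambda),\qquad
b_\lambda:=\beta_\lambda(v_\lambda).
\]
For two sets of data, Lemma~\ref{lm:kato} and Gronwall's inequality give,
uniformly in $\lambda$,
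\begin{equation}\label{eq:stab}
\sup_{t\le T}\norm{v_\lambda(t)-v_\lambda'(t)}_1
+\norm{b_\lambda-b_\lambda'}_1\lesssim\norm{u_0-u_0'}_1+\norm{k-k'}_1.
\end{equation}
We claim that $(v_\lambda)$ is Cauchy in $C([0,T];L_1)$ as $\lambda\to0$
and that $(b_\lambda)$ is uniformly integrable. By \eqref{eq:stab}, it
suffices to prove this for bounded $u_0$ and $k$.

Rewrite the equation with the semigroup $e^{-t/\lambda}S(t)$ and the
source $k+(\eta+1/\lambda)v_\lambda-b_\lambda$. The modulus of this source
is at most $\abs{k}+(\eta+1/\lambda)\abs{v_\lambda}$. Iteration gives
\[
\abs{v_\lambda}\le e^{\eta T}\bigl(S(\cdot)\abs{u_0}+S*\abs{k}\bigr)\le C_0,
\]
with $C_0$ independent of $\lambda$. Hence $\abs{b_\lambda}\le\Theta$ for
some $\Theta\in L_1(Q)$, and
$\abs{\lambda b_\lambda}\le C_0\wedge\lambda\Theta$. By monotonicity,
\[
(b_\lambda-b_\nu)(v_\lambda-v_\nu)\ge
(b_\lambda-b_\nu)(\lambda b_\lambda-\nu b_\nu).
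\]
Apply Lemma~\ref{lm:kato} with a function $j$ equal to $a^2$ for
$\abs{a}\le2C_0$. We obtain
\[
\sup_{t\le T}\norm{v_\lambda(t)-v_\nu(t)}_2^2\lesssim
\int_Q\Theta\,\bigl(C_0\wedge(\lambda+\nu)\Theta\bigr).
\]
The right-hand side tends to zero by dominated convergence, which proves
the claim.

\smallskip\noindent
\textsc{Step 2.} Take $k=h+\eta z-g_0$. Along a subsequence,
$v_\lambda\to v$ and $\lambda b_\lambda\to0$ a.e., and
$b_\lambda+g_0\to g$ weakly in $L_1(Q)$. Then $u:=v+z$ satisfies
\eqref{eq:mild}. Since
$b_\lambda+g_0\in f(z+v_\lambda-\lambda b_\lambda)$, the distance of
$b_\lambda+g_0$ from the interval $f(u)$ tends to zero a.e. Mazur's lemma
gives $g\in f(u)$. Estimate \eqref{eq:g1} follows from \eqref{eq:stab}
with $u_0'=0$ and $k'=0$.

\smallskip\noindent
\textsc{Step 3.} Assume (F2). Considering separately the cases
$\abs{v}>2\abs{z}$ and $\abs{v}\le2\abs{z}$, and using $p>1$, we find
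$c_1,C_1>0$ such that
\[
(g-\eta u)\sgn v\ge c_1\abs{v}^p-C_1(1+\abs{z}^p).
\]
Apply Lemma~\ref{lm:kato} to $v=S(\cdot)u_0+S*(h+\eta u-g)$ with
$j'(a)=(\abs{a}\wedge N)^{r-p}\sgn a$. This gives
\[
\int_Q(\abs{v}\wedge N)^r\lesssim\norm{u_0}_{r-p+1}^{r-p+1}
+\int_Q\bigl(1+\abs{z}^p+\abs{h}\bigr)(\abs{v}\wedge N)^{r-p},
\]
where the last factor is read as $1$ if $r=p$. If $r>p$, it is absorbed
by Young's inequality with exponents $m$ and $r/(r-p)$. Letting
$N\to\infty$ proves \eqref{eq:ur}.
\end{proof}

\section{Sufficiency}\label{sec:suff}
It\^o's formula for the norm of $L_q$ is of no use when $q<2$. We apply
It\^o's formula instead to the equation without $A$, separately at each
point of $D$, and restore $A$ by maximal regularity.

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $M$ be as in \eqref{eq:ibp}. For each $x$, let $Y(\cdot,x)$ be the
solution of the scalar equation
\[
Y(t)+\int_0^th(\tau)\,d\tau=M(t),\qquad h:=\abs{Y}^{p-1}Y.
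\]
It is a continuous and nonanticipating function of the path of
$M(\cdot,x)$, hence jointly measurable and adapted. We claim that, for
a.e.\ $x$,
\begin{equation}\label{eq:ode}
\E\int_0^T\abs{Y}^r\,dt\lesssim
\E\Bigl(\int_0^T\abs{G}^{q\vee2}\,dt\Bigr)^{q/(q\vee2)}.
\end{equation}

Suppose that $q\le2$, that is $r\le p+1$. It\^o's formula for $Y^2$ and
localization give
\[
2\,\E\int_0^\sigma\abs{Y}^{p+1}\,dt\le\E\int_0^\sigma\abs{G}^2\,dt
\]
for all stopping times $\sigma\le T$. This proves \eqref{eq:ode} if
$q=2$. If $q<2$, Lenglart's domination inequality \cite{Lenglart} allows
us to raise both integrals to the power $q/2=r/(p+1)<1$. With H\"older's
inequality we get
\[
\E\int_0^T\abs{Y}^r\,dt\lesssim
\E\Bigl(\int_0^T\abs{Y}^{p+1}\,dt\Bigr)^{q/2}\lesssim
\E\Bigl(\int_0^T\abs{G}^2\,dt\Bigr)^{q/2}.
\]

Suppose that $q>2$, and let $\sigma:=T\wedge\inf\{t:\abs{Y(t)}\ge N\}$.
It\^o's formula for $\abs{Y}^{r-p+1}$ gives
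\[
\E\int_0^\sigma\abs{Y}^r\,dt\lesssim
\E\int_0^\sigma\abs{Y}^{r-p-1}\abs{G}^2\,dt.
\]
Use Young's inequality with exponents $r/(r-p-1)$ and $q/2$, and let
$N\to\infty$. This completes the proof of \eqref{eq:ode}.

Integrating over $D$, we have $\E\norm{Y}_r^r=\E\norm{h}_m^m\lesssim R$.
The function $I(t):=\int_0^th\,d\tau$ satisfies $I-A(S*I)=S*h$. Since
$M=Y+I$, formula \eqref{eq:ibp} yields
\[
Z=z+S*h,\qquad z:=Z_1+Y-\cM Y.
\]
By \eqref{eq:MR}, $\E\norm{z}_r^r\lesssim R$. All assertions now follow
from Section~\ref{sec:det}.
\end{proof}

\section{Necessity}\label{sec:nec}
\subsection{Gaussian decompositions}
\begin{prop}\label{prop:lift}
Let $Z=\cW\kappa$ with $\kappa\in L_1(Q;K)$, and let $R\ge1$. Suppose
that, on an event $\Omega_0$ with $\P(\Omega_0)\ge\delta>0$, there are
measurable $z$ and $h$ such that
\[
Z=z+S*h,\qquad\norm{z}_r^r+\norm{h}_m^m\le R.
\]
Then $\kappa=V+S*U$, where $V\in L_r(Q;K)$, $U\in L_m(Q;K)$ and
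\[
\norm{V}_r^r+\norm{U}_m^m\lesssim_\delta R.
\]
If $\kappa(t,x)\in K_t$ a.e.\ for an increasing family $(K_t)$ of closed
subspaces of $K$, then $V$ and $U$ can be chosen with the same property.
\end{prop}
\begin{proof}
\textsc{Step 1: the potential.} The deterministic functions
$\bar z:=\E\,1_{\Omega_0}\abs{z}$ and $\bar h:=\E\,1_{\Omega_0}\abs{h}$
satisfy $\norm{\bar z}_r^r+\norm{\bar h}_m^m\le R$. Apply
Proposition~\ref{prop:det} to the pure power, with $\eta=0$ and $u_0=0$.
It provides a deterministic function $w$ such that
\[
w+S*(\abs{w}^{p-1}w)=-\bar z+S*\bar h,\qquad\norm{w}_r^r\lesssim R.
\]
Set $\rho:=\abs{w}^{p-1}$. By H\"older's inequality, multiplication by
$\rho$ maps $L_r(Q)$ to $L_m(Q)\subset L_1(Q)$. The equation for $w$ can
be rewritten as
$(w+\bar z)+S*(\rho(w+\bar z))=S*(\bar h+\rho\bar z)$. By
Lemma~\ref{lm:pot}, this means that
\begin{equation}\label{eq:w}
\Gamma_\rho(\bar h+\rho\bar z)=w+\bar z.
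\end{equation}

\smallskip\noindent
\textsc{Step 2: the linear equation.} Let $V_N\in L_1(Q;K)$ be the
solution, obtained by Picard iteration, of
\[
V_N+S*(\rho_NV_N)=\kappa.
\]
If $\kappa(t,x)\in K_t$, then all iterates have this property, and so
does $V_N$. Since $\rho_N$ is deterministic, $X_N:=\cW V_N$ solves
$X_N+S*(\rho_NX_N)=Z$. Therefore
\[
X_N=z+\Gamma_{\rho_N}(h-\rho_Nz)\qquad\text{on }\Omega_0.
\]
By Lemma~\ref{lm:pot} and dominated convergence,
\[
X_N\to X:=z+\Gamma_\rho(h-\rho z),\qquad\rho_NX_N\to\rho X
\qquad\text{in }L_1(\Omega_0\times Q).
\]
Inequality \eqref{eq:anti}, applied to differences, shows that $(V_N)$
and $(\rho_NV_N)$ are Cauchy sequences in $L_1(Q;K)$. Their limits $V$
and $U=\rho V$ satisfy $\kappa=V+S*U$.

\smallskip\noindent
\textsc{Step 3: the estimate.} Pass to the limit in \eqref{eq:anti} for
$V_N$. The operator $\Gamma_\rho$ is positive and deterministic, so
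\eqref{eq:w} gives
\[
\frac{\delta^2}{4}\abs{V}\le\E\,1_{\Omega_0}\abs{X}
\le\bar z+\Gamma_\rho(\bar h+\rho\bar z)=w+2\bar z.
\]
Hence $\norm{V}_r^r\lesssim_\delta R$, and
$\norm{U}_m\le\norm{w}_r^{p-1}\norm{V}_r\lesssim_\delta R^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
If (c) holds, apply Proposition~\ref{prop:det} with $z=\cW V$ and
$h=\cW U$ to obtain (b). Clearly (b) implies (a).

Assume (a). There are $R\ge1$ and $\delta>0$ such that
\begin{equation}\label{eq:event}
\P(\Omega_0)\ge\delta,\qquad
\Omega_0:=\bigl\{\text{a solution exists and }\norm{u}_r^r\le R\bigr\}.
\end{equation}
Let $(u^0,g^0)$ be the solution with the same initial datum and zero
forcing. By Proposition~\ref{prop:det}, $u^0\in L_r(Q)$. On $\Omega_0$,
\[
Z=(u-u^0)+S*\bigl(g-g^0-\eta(u-u^0)\bigr).
\]
By (F1), Proposition~\ref{prop:lift} applies with a constant multiple of
$R$, where the constant depends on $\norm{u_0}_{r-p+1}$. This proves (c).
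\end{proof}

\subsection{Splitting the coefficient}
We return to $K=L_2(0,T;H)$, with $K_t=L_2(0,t;H)$. A kernel $V$ is
called \emph{adapted} if $V(t,x)\in K_t$ a.e. Put $\theta:=T/2$ and
$\cX_s:=L_s(L_2(0,\theta;H))$. We average kernels along the diagonal by
\[
(\Pi V)(t,x):=\frac1\theta\int_0^\theta V(t+\tau,x)(\tau)\,d\tau,
\qquad0<t<\theta.
\]
Take $t+\tau$ as the variable of integration and use Minkowski's
inequality. This gives
\[
\norm{\Pi V(\cdot,x)}_{L_2(0,\theta;H)}\le
\frac1\theta\int_0^T\abs{V(t,x)}\,dt,
\]
so $\Pi:L_s(Q;K)\to\cX_s$ is bounded for all $1\le s<\infty$. On
$(0,\theta)$ we have $\Pi\Lambda k=k$ and, by Fubini's theorem,
\begin{equation}\label{eq:comm}
\Pi(S*V)=S*\Pi V\qquad\text{for adapted }V.
\end{equation}
In particular $\cM k=\Pi\cM\Lambda k$ for $k\in\cX_s$, extended by zero.
Thus \eqref{eq:MR} implies that $\cM$ is bounded on $\cX_s$ for
$1<s<\infty$. By time reversal, the same is true of
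\[
\cM^\flat k(t):=A\int_t^\theta S(\tau-t)k(\tau)\,d\tau.
\]

\begin{prop}\label{prop:split}
Let $B\in\cB_1$ and $R\ge1$. Suppose that $S(\cdot)B=k_0+S*\ell_0$ on
$(0,\theta)$, where $\norm{k_0}_{\cX_r}^r+\norm{\ell_0}_{\cX_m}^m\le R$.
Then $B=B_1+B_2$ with
\[
\norm{B_1}_{\cB_r}^r+\norm{B_2}_q^q\lesssim R.
\]
\end{prop}
\begin{proof}
\textsc{Step 1: cut-off.} We take the version $k_0=S(\cdot)B-S*\ell_0$,
which is continuous on $(0,\theta]$ with values in $L_1(H)$. The
semigroup law gives $tk_0=S*(k_0-t\ell_0)$, where $t$ denotes
multiplication by the time variable. Hence the functions
\[
k:=(1-t/\theta)k_0,\qquad\ell:=(1-t/\theta)\ell_0+k_0/\theta
\]
satisfy
\begin{equation}\label{eq:k}
S(\cdot)B=k+S*\ell,\qquad k(\theta)=0,\qquad
\norm{k}_{\cX_r}^r+\norm{\ell}_{\cX_m}^m\lesssim R.
\end{equation}

\smallskip\noindent
\textsc{Step 2: the backward equation.} Define
$y\in C([0,\theta];L_1(H))$ and the two coefficients by
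\[
y(t):=\int_t^\theta S(\tau-t)\ell(\tau)\,d\tau,\qquad
B_2:=y(0),\qquad B_1:=B-B_2.
\]
In the mild sense, $k'=-Ak-\ell$ and $y'=Ay-\ell$. Integrating the
derivative of $\tau\mapsto S(\tau-t)k(\tau)$ over $(t,\theta)$ gives
\[
y=k-2\cM^\flat k.
\]
Therefore $\norm{y}_{\cX_r}^r\lesssim R$. Integrating the derivative of
$\tau\mapsto S(t-\tau)y(\tau)$ over $(0,t)$ gives
$S(\cdot)B_2=y-2\cM y+S*\ell$. When this is subtracted from
\eqref{eq:k}, the term $S*\ell$ cancels:
\[
S(\cdot)B_1=k-y+2\cM y.
\]
It follows that $\norm{B_1}_{\cB_r}^r\lesssim R$.

\smallskip\noindent
\textsc{Step 3: the trace of $y$.} Note that $2/q=1/r+1/m$. It remains to
prove that
\begin{equation}\label{eq:trace}
\norm{y(0)}_q^2\lesssim\norm{y}_{\cX_r}\norm{\ell}_{\cX_m},
\end{equation}
because the right-hand side is at most a constant times $R^{2/q}$.

If $m>1$, then $y'=\cM^\flat\ell-\ell$, so
$\norm{y'}_{\cX_m}\lesssim\norm{\ell}_{\cX_m}$. For a.e.\ $x$ we have
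$\abs{y(0,x)}^2=-2\int_0^\theta\langle y,y'\rangle(t,x)\,dt$, and
H\"older's inequality gives \eqref{eq:trace}.

If $m=1$, maximal regularity is not available, and we use contractivity
instead. Extend $y$ and $\ell$ by zero for $t>\theta$, and set
\[
a_\eps(x):=\Bigl(\int_\eps^\infty\abs{y(t,x)}^2\,dt\Bigr)^{1/2},
\qquad\eps\ge0.
\]
For all $t\ge0$,
\[
y(t)=S(\eps)y(t+\eps)+\int_0^\eps S(\tau)\ell(t+\tau)\,d\tau.
\]
Take norms in $L_1(L_2(\R_+;H))$, where $S$ is contractive. Since
$a_\eps\le a_0$, we obtain
\[
\norm{a_0-a_\eps}_1=\norm{a_0}_1-\norm{a_\eps}_1\le\eps\norm{\ell}_{\cX_1}.
\]
The average $y_\eps:=\eps^{-1}\int_0^\eps y(t)\,dt$ satisfies
\[
\abs{y_\eps}^2\le\frac{a_0^2-a_\eps^2}{\eps}
\le2a_0\,\frac{a_0-a_\eps}{\eps}.
\]
H\"older's inequality gives
$\norm{y_\eps}_q^2\le2\norm{y}_{\cX_r}\norm{\ell}_{\cX_1}$. Since
$y_\eps\to y(0)$ in $L_1(H)$, Fatou's lemma proves \eqref{eq:trace}.
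\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem~\ref{thm:suff} and \eqref{eq:iso} show that (c) implies (b), and
they give the upper bound in \eqref{eq:two}. Clearly (b) implies (a).

Assume (a), and choose $R$ and $\delta$ as in \eqref{eq:event}. The proof
of Theorem~\ref{thm:gauss} provides adapted kernels $V$ and $U$ with
\[
\Lambda(S(\cdot)B)=V+S*U,\qquad\norm{V}_r^r+\norm{U}_m^m\lesssim_\delta R.
\]
By \eqref{eq:comm}, $S(\cdot)B=\Pi V+S*\Pi U$ on $(0,\theta)$.
Proposition~\ref{prop:split} yields
\begin{equation}\label{eq:quant}
B=B_1+B_2,\qquad\norm{B_1}_{\cB_r}^r+\norm{B_2}_q^q\lesssim_\delta R,
\end{equation}
which is (c), in view of \eqref{eq:iso}. If (b) holds, Markov's
inequality allows the choice $\delta=1/2$ and $R=1+2\,\E\norm{u}_r^r$.
This gives the lower bound in \eqref{eq:two}. \qed

\section{The Laplacian}\label{sec:lap}
Let $A$ and $D$ be as in Corollary~\ref{cor:lap}. We take $r=p$, so that
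$q=2p/(p+1)$ and, with primes denoting conjugate exponents, $q'=2p'$. We
use two classical facts, valid for $1<s<\infty$. The first is the square
function estimate
\[
\norm[\bigg]{\Bigl(\int_0^\infty\abs{A^{1/2}S(t)v}^2\,dt\Bigr)^{1/2}}_s
\eqsim\norm{v}_s
\]
(see \cite{Stein,CDMY}), which extends to $H$-valued $v$ by Gaussian
randomization. The second is that the domain of $A^{1/2}$ in $L_{s'}$ is
$W^{1,s'}_0(D)$ \cite{Seeley}. Since $S$ decays exponentially, they imply
that $\norm{B}_{\cB_s}\eqsim\norm{B}_{W^{-1,s}(D;H)}$ for
$B\in W^{-1,s}(D;H)$. Conversely, if $B\in\cB_s$, then $S(\eps)B$ is
bounded in this reflexive space, and $B$ is the orbit of any weak limit
point as $\eps\to0$. Hence $\cB_s=W^{-1,s}(D;H)$.

\begin{proof}[Proof of Corollary \ref{cor:lap}]
Assertion (i) is now Theorem~\ref{thm:main}. The equivalence in (ii)
holds exactly when $L_q\subset W^{-1,p}(D)$. By the Sobolev embedding
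theorem and its sharpness, this means $1/q\le1/p+1/n$, that is
$(n-2)p\le n$.

If the inequality in (iii) holds, then $L_s(H)$ is contained in $L_q(H)$
or in $W^{-1,p}(D;H)$. Conversely, suppose that all rank-one coefficients
in $L_s(H)$ are admissible. Then $L_s\subset W^{-1,p}(D)+L_q$, and the
inclusion is continuous by the closed graph theorem. By duality,
\[
\norm{\varphi}_{s'}\lesssim\norm{\nabla\varphi}_{p'}+\norm{\varphi}_{2p'},
\qquad\varphi\in C_c^\infty(D).
\]
Testing with bumps of radius $\eps\to0$ gives
$n/s'\ge\min\{n/p'-1,\,n/(2p')\}$, which is the stated inequality.

For (iv), suppose first that $B$ is admissible. By
Section~\ref{sec:suff}, $S\diamond B=z+S*h$ with
$z\in L_p(\Omega\times Q)$ and $h\in L_1(\Omega\times Q)$. The forcing of
$u_\eps$ is $z_\eps+S*h_\eps$, where $z_\eps:=S(\eps)z\to z$ and
$h_\eps:=S(\eps)h\to h$ in these spaces. By \eqref{eq:ur}, $(u_\eps)$ is
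bounded in $L_p(\Omega\times Q)$. Outside the set
$E:=\{\abs{u_\eps-u}\le\abs{z_\eps-z}\}$, the function
$(u_\eps-z_\eps)-(u-z)$ has the sign of $f(u_\eps)-f(u)$. Apply
Lemma~\ref{lm:kato} to this function with $j(a)=\abs{a}$, and use
Gronwall's inequality. We obtain
\[
\norm{f(u_\eps)-f(u)}_1\lesssim\norm{h_\eps-h}_1+\norm{z_\eps-z}_1
+\int_E\abs{f(u_\eps)-f(u)}.
\]
The last integral is at most a constant times
$\norm{z_\eps-z}_p(\norm{u_\eps}_p+\norm{u}_p)^{p-1}$. Since
$\abs{a-b}^p\lesssim\abs{f(a)-f(b)}$, taking expectations proves the
convergence.

Suppose next that $\norm{u_\eps}_p$ does not tend to infinity in
probability. Then \eqref{eq:event} holds with fixed $R$ and $\delta$
along a sequence $\eps_j\to0$. By \eqref{eq:quant},
$S(\eps_j)B=B_1^j+B_2^j$, where the summands are bounded in the reflexive
spaces $W^{-1,p}(D;H)$ and $L_q(H)$. Their weak limits along a
subsequence satisfy $S(t)B=S(t)(B_1+B_2)$ for all $t>0$. Hence $B$ is
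admissible.
\end{proof}

\begin{rmk}
Let $H=\R$ and let $B$ be the surface measure of a smooth compact
submanifold $\Sigma\subset D$ of codimension $d\ge1$. Then $B$ is
admissible if and only if $d<p'$. Indeed, for $d<p'$ the trace theorem
gives $B\in W^{-1,p}(D)$. For $d\ge p'$ the set $\Sigma$ has zero
$W^{1,p'}$-capacity. There are then uniformly bounded test functions,
equal to $1$ on $\Sigma$, that tend to zero in $W^{1,p'}_0(D)$ and hence
in $L_{2p'}$. This rules out $B\in W^{-1,p}(D)+L_q$. By comparison, the
same measure is admissible as a deterministic source whenever $d<2p'$,
since it then belongs to $W^{-2,p}(D)$ (cf.~\cite{BP}).
\end{rmk}

\end{document}
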